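\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ho}{\mathring{h}}
\newcommand{\heat}{(\partial_t-\Delta)}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newenvironment{romanlist}{\begin{enumerate}[\upshape(i)]}{\end{enumerate}}

\begin{document}

\title[A Maximum Principle Proof of the Lei--Xu Theorem]
{A Maximum Principle Proof of the Lei--Xu Convergence Theorem for
Mean Curvature Flow in Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lei and Xu that a closed
hypersurface of a spherical space form satisfying their sharp pinching
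condition flows by mean curvature to a round point or to a totally
geodesic hypersurface. The improvement of pinching and the gradient
estimate are obtained together, from one application of the weak maximum
principle to a linear differential inequality. The proof uses no integral
estimate, no Stampacchia iteration and no blow-up argument, and it does not
rely on the convergence theorem for convex hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $M^n$ be a closed connected manifold, and let $\mathbb F^{n+1}(c)$ be a
space form of curvature $c>0$. Immersions
$F_t=F(\cdot,t):M\to\mathbb F^{n+1}(c)$ move by mean curvature if
\begin{equation}\label{mcf}
  \partial_tF=\vec H .
\end{equation}
We write $M_t$ for the hypersurface at time $t$, and $h$, $H$ for its second
fundamental form and mean curvature. Every immersion $F_0$ generates a
unique smooth solution on a maximal interval $[0,T)$, and $|h|$ is unbounded
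if $T<\infty$ (see \cite{Hu84,Hu86}). The flow \emph{converges to a round
point} if $T<\infty$, $F_t$ tends uniformly to a point $p$, and the maps
$(2n(T-t))^{-1/2}\exp_p^{-1}\circ F_t$ converge in $C^\infty$ to a
diffeomorphism of $M$ onto the unit sphere of the tangent space at $p$.

Following his work on convex hypersurfaces \cite{Hu84,Hu86}, Huisken
\cite{Hu87} found a condition for convergence in spheres which allows $H$ to
change sign.

\begin{thmA}
If $n\geqslant3$ and $|h|^2<\frac1{n-1}H^2+2c$ on $M_0$, then the flow
converges either to a round point or, as $t\to\infty$, to a totally geodesic
hypersurface.
\end{thmA}

Lei and Xu \cite{LX} weakened this hypothesis. Their condition is built from
the function
\[
  \alpha(x)=nc+\frac{n}{2(n-1)}x-\frac{n-2}{2(n-1)}\sqrt{x^2+4(n-1)cx}
\]
and its Taylor polynomial
\[
  \beta(x)=\alpha(x_0)+\alpha'(x_0)(x-x_0)+\tfrac12\alpha''(x_0)(x-x_0)^2
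\]
at the point $x_0=y_nc$, where
\[
  y_n=4(1-n)+\frac{2(n^2-4)}{\sqrt{2n-5}}\cos\phi,\qquad
  \phi=\frac13\arctan\frac{n^2-4n+6}{2(n-1)\sqrt{2n-5}} .
\]
Put $\gamma=\min\{\alpha,\beta\}$. In this paper we give a new proof of
their main result \cite[Theorem 1.1]{LX}.

\begin{theorem}[Lei--Xu]\label{main}
Let $n\geqslant3$ and $c>0$, and suppose that the immersion
$F_0:M^n\to\mathbb F^{n+1}(c)$ satisfies
\[
  |h|^2<\gamma(H^2).
\]
Then for the maximal solution of \eqref{mcf} starting at $F_0$, either
$T<\infty$ and $F_t$ converges to a round point, or $T=\infty$ and $F_t$
converges in $C^\infty$ to a totally geodesic immersion.
\end{theorem}

The only earlier proof known to us is that of \cite{LX}, which is outlined
again in \cite{LX2}. It preserves the pinching with the help of an auxiliary
weight $\omega$. It then estimates the traceless second fundamental form
$\ho$ through $L^p$ bounds, a Sobolev inequality and Stampacchia iteration,
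proves a separate estimate for $\nabla H$, and finally appeals to Huisken's
theorem for convex hypersurfaces \cite{Hu86}. For quadratic pinching
conditions, Baker and Nguyen \cite{BN} replaced the iteration by a gradient
estimate followed by a blow-up argument, which uses the strong maximum
principle and the classification of hypersurfaces with parallel second
fundamental form; see also \cite{LyN} and \cite[Remark 4.3]{LN2}.

Our proof needs neither iteration nor blow-up. The pinching condition
provides a positive function $u$, comparable to $H^2+c$, which is a
supersolution of a linear parabolic equation. We show that for large $N$ and
small $\sigma>0$ the functions
\[
  \frac{|\nabla h|^2}{u}+N|\ho|^2
  \qquad\text{and}\qquad u^{1-\sigma}\e^{-2n\sigma ct}
\]
are a subsolution and a supersolution of one and the same linear equation.
The reason is that the evolution of $|\nabla h|^2$ contains the term
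$-2|\nabla^2h|^2$, and Simons' identity bounds $|\nabla^2h|$ from below by a
multiple of $u|\ho|$ at every point. Comparing the two functions gives the
estimates of both Section 3 and Section 4 of \cite{LX}.

\begin{remark}
Two earlier ideas enter here. Dividing $|\nabla h|^2$ by a pinching quantity
is due to Huisken and Sinestrari \cite[Theorem 6.1]{HS}, and quotients of the
form $|\nabla h|^2/u^{2-\sigma}$ are considered in \cite{BN}. In those
arguments the term $|\nabla^2h|^2$ serves only to absorb cross terms. Baker
\cite[Proposition 4.35]{Ba} used the curvature terms contained in
$\nabla^2h$ to prove exponential convergence of the normalized flow of
convex hypersurfaces by the maximum principle, at a stage where the
normalized curvature is already known to be bounded. What we add is
Lemma \ref{keylemma}, which combines the two ideas so that they yield the
improvement of pinching itself. The inequalities of Lemma \ref{gamma} are due
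to Lei and Xu, and are proved again below. Section \ref{conv} follows the
classical pattern of \cite{Ha,Hu84}.
\end{remark}

\section{Preservation of the pinching condition}

By scaling we take $c=1$. After passing to a finite connected cover of $M$,
we may assume that $F$ takes values in
$\mathbb S^{n+1}\subset\mathbb R^{n+2}$ and has a global unit normal $\nu$;
we return to this reduction at the end of the paper. Signs are chosen so
that $\vec H=H\nu$. Let $g$ be the induced metric and $\ho=h-\frac Hng$.

The next two lemmas collect standard formulas, none of which involves a
pinching assumption. The first consists of Huisken's gradient inequality
\cite{Hu84,Hu87}, Simons' identity \cite{Si,Hu87} and Okumura's algebraic
inequality \cite{Ok}. For the second, see \cite{Hu84,Hu87,LN1}.

\begin{lemma}\label{static}
On a hypersurface of $\mathbb S^{n+1}$ with $n\geqslant3$,
\begin{romanlist}
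\item $|\nabla h|^2\geqslant\frac3{n+2}|\nabla H|^2$, so that
$|\nabla\ho|^2\geqslant\big(\frac3{n+2}-\frac1n\big)|\nabla H|^2$ and
$|\nabla\ho|^2\geqslant\frac49|\nabla h|^2$;
\item $\langle\ho,\Delta h-\nabla^2H\rangle
=H\tr\ho^3+|\ho|^2\big(n+\frac1nH^2-|\ho|^2\big)$;
\item $|\tr\ho^3|\leqslant\frac{n-2}{\sqrt{n(n-1)}}|\ho|^3$.
\end{romanlist}
\end{lemma}

\begin{lemma}\label{evol}
Under mean curvature flow in $\mathbb S^{n+1}\subset\mathbb R^{n+2}$,
\begin{romanlist}
\item $\partial_tg=-2Hh$ and $\partial_t\nu=-\nabla H-HF$;
\item $\heat H=(|h|^2+n)H$;
\item $\heat|\ho|^2=-2|\nabla\ho|^2+2(|h|^2-n)|\ho|^2$;
\item for each $k\geqslant1$ there is $C=C(n,k)$ such that
\[
\heat|\nabla^kh|^2\leqslant-2|\nabla^{k+1}h|^2+C|\nabla^kh|
\Big(|\nabla^kh|+\sum_{i+j+l=k}|\nabla^ih||\nabla^jh||\nabla^lh|\Big).
\]
\end{romanlist}
\end{lemma}

Set $G(x)=\gamma(x)-\frac xn$. The hypothesis of Theorem \ref{main} then
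reads $|\ho|^2<G(H^2)$.

\begin{lemma}\label{gamma}
The function $G$ is of class $C^2$ on $[0,\infty)$, and
\begin{romanlist}
\item $G'$ is bounded, and $2\leqslant G-\frac{x}{n(n-1)}\leqslant n$;
\item $2xG''+G'\leqslant\frac3{n+2}-\frac1n$;
\item $(\gamma+n)(G-xG')\leqslant2nG$;
\item $G+\frac{n-2}{\sqrt{n(n-1)}}\sqrt{xG}\leqslant n+\frac xn$.
\end{romanlist}
\end{lemma}

\begin{proof}
For $x>0$ write $x=4(n-1)s^2/(1-s^2)$, where $s\in(0,1)$ increases with $x$,
and put $q=n-(n-2)s$. Then $\sqrt{x^2+4(n-1)x}=x/s$ and
$2x\frac{ds}{dx}=s(1-s^2)$, which gives
\begin{gather}
\alpha+n=\frac{2q}{1-s^2},\qquad \alpha-x\alpha'=q,\qquad
n\alpha-x=\frac{q^2}{1-s^2},\label{a1}\\
\alpha''=\frac{n-2}{32(n-1)^2}\Big(\frac1s-s\Big)^3,\qquad
2x\alpha''+\alpha'=\frac{2n-(n-2)(3s-s^3)}{4(n-1)}.\label{a2}
\end{gather}
Since $(n^2-4n+6)^2+4(n-1)^2(2n-5)=(n^2-4)^2$, the angle
$3\phi\in(0,\frac\pi2)$ satisfies
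\[
\sin3\phi=\frac{n^2-4n+6}{n^2-4},\qquad
\frac{4(n-1)}{x_0+4(n-1)}=\frac{\cos3\phi}{\cos\phi}=1-4\sin^2\phi .
\]
Hence $x_0>0$, and at $x_0$ we have $s=2\sin\phi$ and $3s-s^3=2\sin3\phi$.
By \eqref{a2},
\begin{equation}\label{a3}
2x_0\alpha''(x_0)+\alpha'(x_0)=\frac3{n+2}.
\end{equation}
Also $\alpha''$ is positive and decreasing. Therefore $\gamma=\beta$ on
$[0,x_0]$ and $\gamma=\alpha$ on $[x_0,\infty)$, and $\gamma$ is a convex
$C^2$ function.

(i) The convex function $\gamma-\frac x{n-1}=G-\frac x{n(n-1)}$ tends to $2$
as $x\to\infty$. So it is nonincreasing, its derivative is bounded, and its
values lie between $2$ and $\gamma(0)\leqslant\alpha(0)=n$.

(ii) The function $2x\gamma''+\gamma'$ has slope $3\alpha''(x_0)>0$ on
$[0,x_0]$, and decreases on $[x_0,\infty)$ by \eqref{a2}. Its maximum is
thus given by \eqref{a3}.

(iii) The claim is that
$\psi=2(n\gamma-x)-(\gamma+n)(\gamma-x\gamma')$ is nonnegative. By
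\eqref{a1}, this $C^1$ function vanishes on $[x_0,\infty)$, so
$\psi(x_0)=\psi'(x_0)=0$. On $(0,x_0)$ we have
$\psi''=3\beta''(n+x\beta')$. As $\beta'$ is a tangent line of the concave
function $\alpha'$,
\[
n+x\beta'\geqslant n+x\alpha'=\alpha+n-q>0 .
\]
Hence $\psi$ is convex on $[0,x_0]$, and so $\psi\geqslant0$ there.

(iv) The left side increases with $G$, and
$G\leqslant\alpha-\frac xn=\frac{q^2}{n(1-s^2)}$. When $G$ is replaced by
this upper bound, both sides equal $\frac{n^2-(n-2)^2s^2}{n(1-s^2)}$.
\end{proof}

From now on $F$ is the flow of Theorem \ref{main}, and $\gamma$, $G$, $G'$,
$G''$ are evaluated at $H^2$. The letter $C$ denotes positive constants,
varying from line to line, which may depend on $F_0$ and on an order of
differentiation but not on the point or the time. Fix $\theta\in(0,1)$ such
that $|\ho|^2\leqslant\theta^2G$ on $M_0$, and define
\[
u=\theta G-|\ho|^2,\qquad L=\partial_t-\Delta-2(|h|^2-n).
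\]
Lemmas \ref{evol}(iii) and \ref{static}(i) give
\begin{equation}\label{Lho}
L|\ho|^2=-2|\nabla\ho|^2\leqslant-\tfrac89|\nabla h|^2 .
\end{equation}

\begin{theorem}\label{pinch}
The inequality $|\ho|^2\leqslant\theta^2G$ holds for all $t\in[0,T)$.
Moreover, with $\varepsilon=\frac89(1-\theta)$,
\begin{equation}\label{u}
Lu\geqslant\varepsilon|\nabla h|^2,\qquad
C^{-1}(1+|h|^2)\leqslant u\leqslant C(1+H^2),\qquad
|\nabla u|\leqslant C\sqrt u\,|\nabla h| .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{evol}(ii) and the chain rule,
\[
LG=-2(2H^2G''+G')|\nabla H|^2+2\big[2nG-(|h|^2+n)(G-H^2G')\big].
\]
Suppose that $|h|^2\leqslant\gamma$. Then the square bracket is nonnegative:
this is clear if $G-H^2G'\leqslant0$, and follows from Lemma
\ref{gamma}(iii) otherwise. Lemmas \ref{gamma}(ii) and \ref{static}(i) now
show that
\begin{equation}\label{LG}
LG\geqslant-2|\nabla\ho|^2 .
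\end{equation}
By \eqref{Lho} and \eqref{LG}, $L(\theta^2G-|\ho|^2)\geqslant0$ as long as
$|\ho|^2\leqslant G$. On any such initial time interval the maximum
principle gives $|\ho|^2\leqslant\theta^2G<G$, so by continuity this holds
on all of $[0,T)$.

The same two formulas give
$Lu\geqslant2(1-\theta)|\nabla\ho|^2\geqslant\varepsilon|\nabla h|^2$. The
other assertions follow from Lemma \ref{gamma}(i), since
$\theta(1-\theta)G\leqslant u\leqslant G$ and
$|\nabla u|\leqslant C|h||\nabla h|$.
\end{proof}

\section{A joint estimate for the traceless second fundamental form and the
gradient}

This section contains the main step of the proof, which is the following
estimate.

\begin{theorem}\label{est}
There is a constant $\sigma\in(0,1)$ such that on $M\times[0,T)$,
\[
|\ho|^2+\frac{|\nabla h|^2}{1+H^2}\leqslant
C(1+H^2)^{1-\sigma}\e^{-2n\sigma t}.
\]
\end{theorem}

We begin by reading Simons' identity as a lower bound for $\nabla^2h$.

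\begin{lemma}\label{hess}
We have $u|\ho|\leqslant C|\nabla^2h|$.
\end{lemma}

\begin{proof}
Use Lemma \ref{static}(ii) and (iii), and then
$|\ho|\leqslant\theta\sqrt G$ and Lemma \ref{gamma}(iv):
\begin{align*}
2\sqrt n\,|\ho||\nabla^2h|
&\geqslant\langle\ho,\Delta h-\nabla^2H\rangle\\
&\geqslant|\ho|^2\Big(n+\frac{H^2}n-|\ho|^2
-\frac{n-2}{\sqrt{n(n-1)}}|H||\ho|\Big)\\
&\geqslant(1-\theta)\Big(n+\frac{H^2}n\Big)|\ho|^2 .
\end{align*}
Since $u\leqslant C(1+H^2)$, the lemma follows.
\end{proof}

\begin{lemma}\label{keylemma}
There are constants $C_1,\delta>0$ such that $v=|\nabla h|^2/u$ satisfies
\[
Lv\leqslant C_1|\nabla h|^2-\delta u|\ho|^2 .
\]
\end{lemma}

\begin{proof}
The quotient rule gives
\[
\heat v=\frac{\heat|\nabla h|^2}{u}-\frac vu\heat u
+\frac{4\langle\nabla^2h,\nabla u\otimes\nabla h\rangle}{u^2}
-\frac{2|\nabla u|^2|\nabla h|^2}{u^3}.
\]
By Lemma \ref{evol}(iv) with $k=1$ and by \eqref{u},
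\[
\heat|\nabla h|^2\leqslant-2|\nabla^2h|^2+Cu|\nabla h|^2,\qquad
\heat u\geqslant\varepsilon|\nabla h|^2-Cu^2 .
\]
The zeroth order term of $Lv$ is at most $Cuv=C|\nabla h|^2$. Completing the
square, we obtain
\begin{equation}\label{Lv}
Lv\leqslant C_1|\nabla h|^2-\frac{2|E|^2}{u}-\varepsilon v^2,
\qquad\text{where}\quad E=\nabla^2h-\frac{\nabla u\otimes\nabla h}{u}.
\end{equation}
The two negative terms together control all of $\nabla^2h$. Indeed, by
Lemma \ref{hess} and the last inequality of \eqref{u},
\[
u|\ho|\leqslant C|\nabla^2h|\leqslant C\big(|E|+\sqrt u\,v\big).
\]
Squaring and dividing by $u$, we find
$\delta u|\ho|^2\leqslant2|E|^2/u+\varepsilon v^2$ for some $\delta>0$.
Substituting this in \eqref{Lv} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
Let $w=v+N|\ho|^2$ with $N=\frac98(C_1+1)$. By Lemma \ref{keylemma} and
\eqref{Lho},
\[
Lw\leqslant-|\nabla h|^2-\delta u|\ho|^2=-u\big(v+\delta|\ho|^2\big)
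\leqslant-2\sigma|h|^2w
\]
for a small constant $\sigma\in(0,1)$, because $|h|^2\leqslant Cu$.

Let $z=u^{1-\sigma}\e^{-2n\sigma t}$. Since $Lu\geqslant0$ and
$u^{1-\sigma}$ is a concave function of $u$,
\[
\heat z\geqslant\big[2(1-\sigma)(|h|^2-n)-2n\sigma\big]z,
\qquad\text{that is,}\qquad Lz\geqslant-2\sigma|h|^2z .
\]
Choose $C$ with $w\leqslant Cz$ at $t=0$. As
$(L+2\sigma|h|^2)(Cz-w)\geqslant0$, the maximum principle shows that
$w\leqslant Cz$ on $M\times[0,T)$. In view of \eqref{u}, this is the
required estimate.
\end{proof}

\section{Convergence under the sharp pinching condition}\label{conv}

We distinguish two cases, according to whether $H$ is bounded. In both we use
the Bonnet--Myers theorem in the following form: a geodesic of length $\ell$
along which all sectional curvatures exceed $(\pi/\ell)^2$ is not minimizing.
We also note that, by Lemma \ref{evol}(ii), the inequality $H>0$ is
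preserved once it holds, and the locally Lipschitz function
$\lambda(t)=\min_{M_t}H$ then satisfies
\begin{equation}\label{ode}
\lambda'\geqslant\lambda^3/n\quad\text{almost everywhere}.
\end{equation}
Since $\nu$ may be reversed, it follows that $T<\infty$ whenever $H$ has no
zero on some $M_t$.

\begin{lemma}\label{bounded}
If $H$ is bounded, then $T=\infty$ and
$|h|+|\nabla h|\leqslant C\e^{-n\sigma t}$.
\end{lemma}

\begin{proof}
Theorem \ref{est} gives $|\ho|+|\nabla h|\leqslant C\e^{-n\sigma t}$. Thus
$|h|$ is bounded, $T=\infty$, and $H$ has a zero on every $M_t$. The
principal curvatures satisfy
$\kappa_i\kappa_j\geqslant-\frac14(\kappa_i-\kappa_j)^2
\geqslant-\frac12|\ho|^2$, so by the Gauss equation the sectional curvatures
exceed $\frac12$ for large $t$. Hence $\diam M_t\leqslant C$. Integrating
$\nabla H$ from a zero of $H$ gives $|H|\leqslant C\e^{-n\sigma t}$.
\end{proof}

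\begin{lemma}\label{unbounded}
If $H$ is unbounded, then $T<\infty$. With $\rho=\sqrt{2n(T-t)}$ and the
appropriate choice of $\nu$, we have
\[
|h-\rho^{-1}g|\leqslant C\rho^{\sigma-1},\qquad
|\nabla h|\leqslant C\rho^{\sigma-2},\qquad \diam M_t\leqslant C\rho .
\]
\end{lemma}

\begin{proof}
Let $\Lambda(t)=\max_{M_t}|H|$, and consider a time at which
$\Lambda\geqslant\Lambda_0$, where $\Lambda_0\geqslant1$ is a large constant.
Theorem \ref{est} gives $|\ho|\leqslant C\Lambda^{1-\sigma}$ and
$|\nabla h|\leqslant C\Lambda^{2-\sigma}$. Choose $\nu$ so that $H=\Lambda$
at some point, and let $B$ be the closed intrinsic ball of radius
$2\pi n/\Lambda$ about that point. Then
\begin{equation}\label{round}
\Big|h-\frac\Lambda ng\Big|\leqslant C\Lambda^{1-\sigma}
\end{equation}
on $B$, with $C$ independent of $\Lambda_0$. If $\Lambda_0$ is large enough,
the principal curvatures on $B$ exceed $\Lambda/2n$, and the sectional
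curvatures exceed $(\Lambda/2n)^2$. By the Bonnet--Myers theorem, $B=M$.
Thus \eqref{round} holds on all of $M_t$, $\lambda\geqslant\Lambda/2$, and
$\diam M_t\leqslant C/\Lambda$.

Take $t_0$ with $\Lambda(t_0)\geqslant2\Lambda_0$, and fix $\nu$ so that
$H>0$ at $t_0$. By \eqref{ode}, $T<\infty$ and $\lambda$ increases on
$[t_0,T)$. So $\lambda\geqslant\Lambda_0$ there, the preceding paragraph
applies at every $t\geqslant t_0$, and $\lambda,\Lambda\to\infty$ as
$t\to T$. By \eqref{ode}, Lemma \ref{evol}(ii) and \eqref{round},
\[
-(\lambda^{-2})'\geqslant\frac2n,\qquad
-(\Lambda^{-2})'\leqslant\frac2n\big(1+C\lambda^{-\sigma}\big)
\]
almost everywhere on $[t_0,T)$. Integrating over $[t,T)$, and using that
$\lambda$ increases, we get
\[
\lambda\leqslant n/\rho\leqslant\Lambda\big(1+C\lambda^{-\sigma}\big).
\]
Since $\lambda\geqslant\Lambda/2$ and
$\lambda\geqslant\Lambda-C\Lambda^{1-\sigma}$, this shows that $\Lambda$ is
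comparable to $\rho^{-1}$ and that
$|\Lambda-n/\rho|\leqslant C\rho^{\sigma-1}$. The three estimates follow on
$[t_0,T)$, and they hold on $[0,t_0]$ by compactness.
\end{proof}

The higher derivatives can be treated in both cases at once. Put
\[
(\rho,\eta)=
\begin{cases}
(1,\ \e^{-n\sigma t})&\text{if $H$ is bounded},\\
\big(\sqrt{2n(T-t)},\ \rho^\sigma\big)&\text{if $H$ is unbounded}.
\end{cases}
\]
In each case $\eta$ is bounded, $\eta\rho^{-2}$ is integrable over $[0,T)$,
and $|(\log\rho)'|+|(\log\eta)'|\leqslant C\rho^{-2}$. The last two lemmas
give
\begin{equation}\label{both}
1+|h|\leqslant C\rho^{-1},\qquad
|\nabla h|+|Hh+(\log\rho)'g|\leqslant C\eta\rho^{-2}.
\end{equation}

\begin{lemma}\label{smooth}
Let $p\in\mathbb R^{n+2}$. If $\tilde F_t=(F_t-p)/\rho$ converges uniformly
as $t\to T$, then it converges in $C^\infty$, and the limit is an immersion.
\end{lemma}

\begin{proof}
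We first show that $P_k=\eta^{-2}\rho^{2k+2}|\nabla^kh|^2$ is bounded for
every $k\geqslant1$. For $k=1$ this is part of \eqref{both}. Let
$k\geqslant2$, and suppose that $P_1,\dots,P_{k-1}$ are bounded. Each product
in the sum in Lemma \ref{evol}(iv) is then at most
$C\rho^{-2}|\nabla^kh|$ or $C\eta\rho^{-k-3}$. Arguing in the same way at
order $k-1$, we obtain
\[
\rho^2\heat P_k\leqslant C(P_k+1),\qquad
\rho^2\heat P_{k-1}\leqslant-2P_k+C .
\]
For a large constant $A$, the function $Q=P_k+AP_{k-1}$ therefore satisfies
$\rho^2\heat Q\leqslant C-Q$, and it is bounded by the maximum principle.

The metric induced by $\tilde F_t$ is $\tilde g=\rho^{-2}g$. It has the same
Levi-Civita connection as $g$, and
$\partial_t\tilde g=-2\rho^{-2}(Hh+(\log\rho)'g)$. By \eqref{both} and the
bounds for $P_k$, we have
$|\nabla^k\partial_t\tilde g|_{\tilde g}\leqslant C\eta\rho^{-2}$, so
\[
\int_0^T\max_M|\nabla^k\partial_t\tilde g|_{\tilde g}\,dt<\infty
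\qquad\text{for all }k\geqslant0 .
\]
Any family of metrics on a closed manifold with this property converges in
$C^\infty$ to a Riemannian metric (see \cite{Ha} or \cite[Appendix A]{Br}).

Finally, we differentiate the Gauss and Weingarten equations
\[
\nabla_i\nabla_jF=h_{ij}\nu-g_{ij}F,\qquad\nabla_i\nu=-h_i^j\nabla_jF .
\]
Since $|\nabla^kh|\leqslant C\rho^{-k-1}$ for all $k\geqslant0$, induction
gives $|\nabla^k\nu|\leqslant C\rho^{-k}$ and
$|\nabla^kF|\leqslant C\rho^{1-k}$ for $k\geqslant1$. The latter says that
$|\nabla^k\tilde F|_{\tilde g}\leqslant C$. Hence $\tilde F_t$ is bounded in
every $C^k$ norm, and its uniform convergence implies smooth convergence.
The limit induces the metric $\lim\tilde g$, so it is an immersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $H$ is bounded. By Lemma \ref{bounded}, $T=\infty$ and
$|\partial_tF|\leqslant C\e^{-n\sigma t}$, so $F_t$ converges uniformly. By
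Lemma \ref{smooth} with $p=0$, it converges smoothly to an immersion, which
is totally geodesic because $|h|\to0$.

Suppose that $H$ is unbounded. By Lemma \ref{unbounded} and Lemma
\ref{evol}(i), $T<\infty$ and
$|\partial_tF|+|\partial_t\nu|\leqslant C\rho^{\sigma-2}$, which is
integrable in $t$. So $F_t$ and $\nu$ converge uniformly. As
$\diam M_t\to0$, the limit of $F_t$ is a single point $p$, and the limit
$\nu_T$ of $\nu$ takes values in the unit sphere $\mathbb S^n$ of
$p^\perp=T_p\mathbb S^{n+1}$. Since $\rho H\to n$ uniformly and
$\rho'=-n/\rho$, we have
\[
\frac{F_t-p}{\rho(t)}=-\frac1{\rho(t)}\int_t^TH\nu\,d\tau
\longrightarrow-\nu_T
\]
uniformly. By Lemma \ref{smooth}, the convergence is smooth and
$-\nu_T:M\to\mathbb S^n$ is an immersion. It is therefore a covering, and
hence a diffeomorphism. The map $\exp_p^{-1}$ extends smoothly to a
neighborhood of $p$ in $\mathbb R^{n+2}$, and its differential at $p$ is the
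identity on $p^\perp$. So $\rho^{-1}\exp_p^{-1}\circ F_t$ also converges
smoothly to $-\nu_T$, and the flow converges to a round point.

It remains to undo the passage to a finite cover. Smooth convergence to a
totally geodesic immersion descends to the original flow. In the other case,
the maps $\rho^{-1}\exp_p^{-1}\circ F_t$ factor through the original manifold
for $t$ near $T$, and so does their limit. This limit is injective, so the
cover is trivial and the original flow converges to a round point.
\end{proof}

\end{document}
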